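\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cond}{Condition}
\newtheorem{deff}{Definition}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hv}{\widehat v}
\newcommand{\hF}{\widehat F}
\newcommand{\hB}{\widehat B}
\newcommand{\oF}{\overline F}
\newcommand{\tP}{\widetilde{\mathcal P}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\toD}{\Rightarrow}

\begin{document}

\title{A Short Proof of the Asymptotic Theory of Eigenvectors\\
for Random Matrices with Diverging Spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inference based on spectral methods requires the limiting distributions of
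empirical eigenvectors. Fan, Fan, Han and Lv derived them for arbitrary linear
combinations of the spiked eigenvectors of a low-rank matrix observed in
generalized Wigner noise. We give a short, self-contained proof of their
theorem, with the same centering and the same error rates, under a weaker
assumption on the spikes. Two applications of the Efron--Stein decomposition
replace the counting of graphs, and one exact resolvent identity replaces the
high order expansions at a random pole. Both regimes of the eigenvector theorem,
the eigenvalue theorem, and the expansions of bilinear forms follow by
integrating a single estimate over a circle. We also show by examples that the
printed theorem needs a corrected variance hypothesis and a restriction on the
rank.
\end{abstract}

\textit{Running title}: A Short Proof for Spiked Eigenvectors

\section{Introduction}\label{sec:intro}

Many models for networks and texts describe the data as a low-rank matrix plus
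symmetric noise with independent entries of unequal variances. The structure of
interest sits in the leading eigenvectors. Tests and confidence intervals for it
therefore rest on the fluctuations of their empirical versions.

The study of outlying eigenvalues in such models goes back to \citet{FK81}. For
spikes of the same order as the noise, see \citet{KY13} and \citet{PRS13} on
eigenvalues and \citet{BDW21} on singular vectors. Linear and bilinear forms of
eigenvectors in Gaussian models were analyzed by \citet{KL16} and \citet{KX16},
and entrywise fluctuations by \citet{CTP19}.

For diverging spikes, \citet{FFHL}, hereafter FFHL, developed a theory that
allows an arbitrary weight vector $u$ and sparse, heterogeneous noise $W$. Their
main result, Theorem 2, identifies two regimes for $u^T\hv_k$, where $\hv_k$ is a
spiked empirical eigenvector. The leading fluctuation is linear in $W$ for a
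generic $u$, and quadratic in $W$ when $u$ is the population eigenvector. The
proof has two long parts. One bounds the mean and variance of $x^TW^ly$ by
enumerating and pruning graphs, once for bounded $l$ and again for growing $l$.
The other evaluates a residue at the random eigenvalue and expands its numerator,
its denominator, and the location of the pole.

The contribution of this paper is a proof that needs neither part. We observe
that multiplication by $W$ has small $L^2$ norm on polynomials of low degree in
the entries of $W$. This fact and the Efron--Stein inequality supply all the
probabilistic estimates, including the bound on $\|W\|$. We then compare the
resolvent of the data with a deterministic resolvent whose pole and residue are
exactly the centering constants of FFHL. The leading part of the difference is a
rational function with a deterministic pole, and its residue contains both
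regimes.

Read literally, Theorem 2 of FFHL is false in two respects. The variance
hypothesis printed in its second part is weaker than the one its proof needs, and
the rank cannot be an arbitrary $o(n)$. Section \ref{sec:vec} gives the corrected
statement and Appendix \ref{app:ex} the counterexamples. We cite FFHL in its
arXiv version dated October 13, 2020.

Section \ref{sec:model} fixes the model and states two moment lemmas. Section
\ref{sec:main} contains the main results, an outline of the proof, and comparisons
with earlier work. Section \ref{sec:general} treats bilinear forms, and Section
\ref{sec:disc} concludes. All proofs are in the Appendix.

\section{Model setting and theoretical setup}\label{sec:model}

\subsection{Model setting}

We observe the real symmetric $n\times n$ matrix
\[
X=H+W,\qquad H=VDV^T=\sum_{j=1}^Kd_jv_jv_j^T .
\]
Here $V=(v_1,\dots,v_K)$ is deterministic with orthonormal columns, and
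$D=\mathrm{diag}(d_1,\dots,d_K)$ with $|d_1|\ge\dots\ge|d_K|>0$. The entries
$w_{ij}$, $i\le j$, are independent, $|w_{ij}|\le1$, and $\E w_{ij}=0$ for
$i\ne j$. The diagonal entries need not be centered, which covers graphs without
self loops. Any other constant bound on the entries reduces to this one by
scaling. The noise level is
\[
\alpha_n=\|\E(W-\E W)^2\|^{1/2}\le n^{1/2}.
\]

Fix $1\le k\le K$. Let $\lambda_k$ be the eigenvalue of $X$ nearest to $d_k$, and
let $\hv_k$ be a corresponding unit eigenvector with $v_k^T\hv_k\ge0$. Under the
conditions of FFHL, Weyl's inequality shows that this agrees with their ordering
by magnitude with probability tending to one. When $d_j=-d_k$ for some $j$, it is
the matching that their proofs use.

\subsection{Theoretical setup}\label{sec:setup}

Throughout, $u,x,y$ are deterministic unit vectors, $\|\cdot\|$ is the Euclidean
or spectral norm, and $\|p\|_2=(\E\|p\|^2)^{1/2}$. For vectors and matrices,
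$O(\cdot)$ refers to $\|\cdot\|$. We write $a\ll b$ for $a/b\to0$, $a\asymp b$
for equality of orders, and $\toD$ for convergence in distribution. We always
take $n$ large.

\begin{deff}
A pair $(x,y)$ satisfies the $W^l$-CLT condition if
$x^T(W^l-\E W^l)y/[\var(x^TW^ly)]^{1/2}\toD N(0,1)$.
\end{deff}

This condition does not depend on the lengths of $x$ and $y$. As in FFHL, it is a
hypothesis of the normality statements and plays no role in the expansions.

By a \emph{polynomial} we mean a random scalar or vector whose coordinates are
polynomials in the entries of $W$. Put $\beta_m=2\alpha_n\sqrt m+3m$.

\begin{lem}\label{lem:mult}
If $p$ is an $\mathbb R^n$-valued polynomial of degree less than $m$, then
$\|Wp\|_2\le\beta_m\|p\|_2$. Consequently $\|W^ly\|_2\le\beta_l^l$ and
$\|\E W^l\|\le\beta_l^l$ for all $l\ge1$, and the event
$\cE=\{\|W\|\le3\beta_{\lceil\log n\rceil}\}$ has probability at least $1-n^{-1}$.
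\end{lem}

\begin{lem}\label{lem:var}
For all $l\ge1$, we have $[\var(x^TW^ly)]^{1/2}\le2l^2\beta_l^{l-1}$.
\end{lem}

In particular, if $\alpha_n\ge1$ and $Z=W^2-\E W^2$, then
\begin{equation}\label{eq:basic}
\|x^TWy\|_2=O(1),\qquad \|x^TZy\|_2=O(\alpha_n).
\end{equation}

We next recall the population quantities of FFHL. For a truncation level $L$, let
\[
M=M(z)=z^{-1}I+\sum_{l=2}^Lz^{-l-1}\E W^l ,
\]
so that their $\mathcal R(x,y,z)$ is $-x^TMy$. Let $V_{-k}$ and $D_{-k}$ be $V$
and $D$ with the $k$th spike removed. In terms of $M$, their definitions read
\begin{gather*}
b_{u,k,z}=u+V_{-k}\big[D_{-k}^{-1}-V_{-k}^TMV_{-k}\big]^{-1}V_{-k}^TMu,
\qquad A_{u,k,z}=-z\,v_k^TMb_{u,k,z},\\
f_k(z)=1+d_kA_{v_k,k,z}/z,\qquad
\tP_{k,z}=\big[z^2(A_{v_k,k,z}/z)'\big]^{-1}.
\end{gather*}
We also use the three resolvents
\[
F=(zI-H)^{-1},\qquad \hF=(zI-X)^{-1},\qquad \oF=(M^{-1}-H)^{-1},
\]
and the notation
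\[
\Gamma=\sum_{j\ne k}\frac{v_jv_j^T}{d_k-d_j}+\frac{I-VV^T}{d_k},\qquad
\theta=\frac{\alpha_n^2}{d_k^2},\qquad
\rho=\frac{K}{d_k^2}+\frac{\alpha_n^2}{|d_k|^3}.
\]

\section{Asymptotic distributions of spiked eigenvectors}\label{sec:main}

\subsection{Technical conditions}

\begin{cond}\label{c1}
$\alpha_n\to\infty$ and $K=O(\alpha_n)$.
\end{cond}

\begin{cond}\label{c2}
$|d_k|\gg\alpha_n\sqrt{\log n}+\log n$, and there is a constant
$\delta\in(0,1/2]$ with $|d_j-d_k|\ge2\delta|d_k|$ for all $j\ne k$.
\end{cond}

\begin{cond}\label{c3}
Either i) $L\ge3$ is fixed and $\alpha_n^{L-1}=O(|d_k|^{L-2})$, or
ii) $L\asymp\log n$.
\end{cond}

FFHL assume $\alpha_n\to\infty$. They describe $K$ as typically $o(n)$, but their
proofs treat it as bounded, since entrywise estimates for $K\times K$ matrices
are used as norm estimates. Condition \ref{c1} covers every bounded $K$, and
Example \ref{ex:rank} shows that their theorem can fail as soon as $K\gg\alpha_n$.

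They also assume that $|d_i|/|d_j|\ge1+c_0$ for $i<j$ unless $d_i=-d_j$, and that
either i) $|d_K|\gg n^\epsilon\alpha_n$, or ii) $|d_K|>c\alpha_n\log n$ and
$\max_{i,j}\var(w_{ij})=O(\alpha_n^2/n)$. In both cases Condition \ref{c2} holds
for every $k$. In case i) they take the least $L$ with
$(\alpha_n\sqrt{\log n})^{L+1}\ll|d_K|^{L-2}$, and in case ii) they take
$L=\log n$. Both choices satisfy Condition \ref{c3}.

\subsection{Asymptotic distributions of spiked eigenvalues}

Let $\cD=\{z\in\mathbb C:|z-d_k|\le\delta|d_k|\}$, and let $\Omega$ be its
boundary. The next lemma identifies the centering constants with the pole and the
residue of $\oF$.

\begin{lem}\label{lem:pop}
Under Conditions \ref{c1}--\ref{c3}, $f_k$ has exactly one zero $t_k$ in $\cD$.
It is real, and under the conditions of FFHL it is their $t_k$. Put
\[
\mu_u=-A_{u,k,t_k}\tP_{k,t_k}^{1/2},\qquad c_u=b_{u,k,t_k}-(u^Tv_k)v_k .
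\]
Then $x^T\oF y-\mu_x\mu_y/(z-t_k)$ extends holomorphically to a neighborhood of
$\cD$. Each of
\[
t_k/d_k-1,\quad \tP_{k,t_k}-1,\quad A_{u,k,t_k}+u^Tv_k,\quad
\mu_u-u^Tv_k,\quad c_u-t_k\Gamma u
\]
is $O(\theta)$, and $\mu_{v_k}=1-v_k^T\E W^2v_k/(2t_k^2)+O(\theta^{3/2})$.
\end{lem}

\begin{thm}\label{thm:val}
Under Conditions \ref{c1}--\ref{c3},
\[
\lambda_k-t_k=v_k^TWv_k+O_p(\alpha_n/|d_k|).
\]
If also $\var(v_k^TWv_k)\gg\alpha_n^2/d_k^2$ and $(v_k,v_k)$ satisfies the
$W^1$-CLT condition, then
$(\lambda_k-t_k-\E v_k^TWv_k)/[\var(v_k^TWv_k)]^{1/2}\toD N(0,1)$.
\end{thm}

\subsection{Asymptotic distributions of spiked eigenvectors}\label{sec:vec}

\begin{thm}\label{thm:vec}
Under Conditions \ref{c1}--\ref{c3}, for every unit vector $u$,
\begin{equation}\label{eq:master}
u^T\hv_k=\mu_u+u^T\Gamma\Big(W+\frac{Z}{d_k}\Big)v_k
-\frac{u^Tv_k}{2d_k^2}\,v_k^TZv_k+O_p(\rho).
\end{equation}
In particular, the following hold.

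1) We have
\begin{equation}\label{eq:part1}
t_k(u^T\hv_k-\mu_u)=c_u^TWv_k+O_p(\alpha_n/|d_k|).
\end{equation}
If $s_1^2=\var(c_u^TWv_k)\gg\alpha_n^2/d_k^2$, the remainder is $o_p(s_1)$. If in
addition $(c_u,v_k)$ satisfies the $W^1$-CLT condition, then
\[
\big[t_k(u^T\hv_k-\mu_u)-\E c_u^TWv_k\big]/s_1\toD N(0,1).
\]

2) We have
\begin{equation}\label{eq:part2}
2t_k^2(v_k^T\hv_k-\mu_{v_k})=-v_k^T(W^2-\E W^2)v_k+O_p(K+\alpha_n^2/|d_k|).
\end{equation}
If $s_2^2=\var(v_k^TW^2v_k)\gg K^2+\alpha_n^4/d_k^2$, the remainder is
$o_p(s_2)$. If in addition $(v_k,v_k)$ satisfies the $W^2$-CLT condition, then
\[
2t_k^2(v_k^T\hv_k-\mu_{v_k})/s_2\toD N(0,1).
\]
\end{thm}

Theorem \ref{thm:val} is Theorem 1 of FFHL. Parts 1) and 2), together with the
expansions of $\mu_u$ and $\mu_{v_k}$ in Lemma \ref{lem:pop}, are their Theorem 2
with one correction. For bounded $K$, their proof arrives at exactly the
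remainder in \eqref{eq:part2}. This remainder is negligible when \emph{both}
$s_2^2$ and $\alpha_n^{-4}d_k^2s_2^2$ diverge, which is our hypothesis. Their
printed hypothesis, $(\alpha_n^{-4}d_k^2+1)s_2^2\to\infty$, is met when
\emph{either} diverges. Examples \ref{ex:one} and \ref{ex:two} show that neither
divergence suffices alone.

\subsection{Proofs architecture}

The proof has three steps. First, Lemmas \ref{lem:mult} and \ref{lem:var} show
that $\Delta=(zI-W)^{-1}-M$ is close to $z^{-2}W+z^{-3}Z$ when tested against
deterministic vectors. Second, an exact identity writes $\hF-\oF$ as a term linear
in $\Delta$ with deterministic coefficients, plus a quadratic term that factors
through the range of $V$. The latter is small because this range has dimension
$K$. The outcome is Lemma \ref{lem:res} below. Third, we integrate over $\Omega$.
The resolvent $\hF$ gives the empirical eigenprojection, $\oF$ gives the
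centering, and the linear term gives the fluctuation.

Beyond matrix algebra, Weyl's inequality, and the theorems of Cauchy and
Rouch\'e, the argument uses only elementary probability.

\subsection{Comparisons with the literature}

The statements and the centering by $M$ are due to FFHL. Expansions in centered
powers of the noise were used earlier by \citet{EKYY13}. Integrating a resolvent
expansion over a fixed contour is classical \citep{Kato66}, and is also the route
of \citet{KL16} and \citet{KX16}. Here we expand around $\oF$ rather than $F$, so
the bias of all orders is removed before any term is estimated.

The decomposition behind Lemmas \ref{lem:mult} and \ref{lem:var} is that of
\citet{H48} and \citet{ES81}. The proof of Lemma \ref{lem:mult} adapts the
familiar splitting of a multiplication operator into creation, annihilation, and
preservation parts \citep{HO07}. The closest work we know is \citet{BKNPW26},
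where matrix concentration inequalities are derived from norms of operators on
low-order subspaces of Fock spaces. Our bound on $\|W\|$ is a form of the matrix
Bernstein inequality \citep{T12}. Variance bounds for resolvents under a
Poincar\'e inequality appear, for example, in \citet{PRS13}. What Lemma
\ref{lem:var} adds is a short derivation of the order $\alpha_n^{l-1}$, with
explicit dependence on $l$, for every variance profile and with no factor of
$\log n$. FFHL and \citet{YL25} bound such forms by counting graphs.

Later developments use heavier tools. \citet{FFLY22} and \citet{FFLYY25} obtain
eigenvector expansions from anisotropic local laws, and \citet{LWW26} obtain
perturbation bounds from local laws and the quadratic vector equation. These
methods reach weaker spikes than Condition \ref{c2}, under further assumptions on
the noise. \citet{BCH26} prove normality in both regimes for bounded variance
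profiles and eigenvectors that discretize Lipschitz functions, by adapting the
high moment estimates of \citet{EKYY13}.

\section{A more general asymptotic theory}\label{sec:general}

Expansions of bilinear forms follow by multiplying those of linear forms. Write
$A_u=A_{u,k,t_k}$ and $\tP=\tP_{k,t_k}$. The first result is Theorem 4 of FFHL,
without its variance hypothesis.

\begin{thm}\label{thm:bil}
Under Conditions \ref{c1}--\ref{c3},
\begin{align*}
x^T\hv_k\hv_k^Ty={}&A_xA_y\tP
-t_k^{-1}\tP\big(A_yb_{x,k,t_k}+A_xb_{y,k,t_k}+2A_xA_y\tP v_k\big)^TWv_k\\
&+O_p\big\{t_k^{-2}\alpha_n(|A_x|+|A_y|)+t_k^{-2}\big\}.
\end{align*}
\end{thm}

For bounded rank, the terms of order $d_k^{-2}$ can also be identified.

\begin{thm}\label{thm:second}
Assume Conditions \ref{c1}--\ref{c3} and $K=O(1)$, and put
\begin{align*}
h={}&\Gamma Wv_k+\Gamma(W\Gamma W-d_k^{-1}\E W^2)v_k-(v_k^TWv_k)\Gamma^2Wv_k\\
&-\tfrac12v_kv_k^T(W\Gamma^2W-d_k^{-2}\E W^2)v_k .
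\end{align*}
Then $u^T\hv_k=\mu_u+u^Th+O_p(\alpha_n^2|d_k|^{-3})$, and
\[
x^T\hv_k\hv_k^Ty=(\mu_x+x^Th)(\mu_y+y^Th)
+O_p\big\{\alpha_n^2|d_k|^{-3}(|A_x|+|A_y|+|d_k|^{-1})\big\}.
\]
\end{thm}

This takes the place of Theorem 5 of FFHL. The compact formula printed there
omits the product of the two first order terms, and Example \ref{ex:five} shows
that the omission matters. All four theorems rest on the following estimate.

\begin{lem}\label{lem:res}
Assume Conditions \ref{c1}--\ref{c3}. On $\cE$, the eigenvalue $\lambda_k$ is
simple, lies inside $\Omega$, and is the only eigenvalue of $X$ in $\cD$.
Uniformly in $z\in\Omega$,
\[
\E\Big[\mathbf 1_{\cE}\,\big|x^T\{\hF-\oF-F(W+z^{-1}Z)F\}y\big|\Big]
=O(\rho/|d_k|).
\]
\end{lem}

\section{Discussions}\label{sec:disc}

Formula \eqref{eq:master} explains the transition found by FFHL. The term linear
in $W$ carries the factor $\Gamma u$, which vanishes exactly when $u=\pm v_k$, and
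the quadratic term then takes over. The formula also covers weight vectors that
approach $v_k$ at any rate. Independence enters the expansions only through Lemmas
\ref{lem:mult} and \ref{lem:var}, so analogues of these two bounds for dependent
noise would extend the theory. We have not treated shrinking relative gaps or
spikes comparable to $\|W\|$.

\appendix

\section{Proofs of main results}\label{app:main}

In all appendices we write $d,v,t,\lambda,\hv,\alpha$ for
$d_k,v_k,t_k,\lambda_k,\hv_k,\alpha_n$.

\subsection{Proofs of Theorems \ref{thm:val} and \ref{thm:vec}}

Condition \ref{c1} gives $\rho=O(\alpha/d^2)$. We have $Fv=v/(z-d)$, and the only
pole of $F$ in $\cD$ is $d$, near which
\begin{equation}\label{eq:laurent}
F=\frac{vv^T}{z-d}+\Gamma-(z-d)\Gamma^2+\cdots .
\end{equation}
Take $(x,y)=(u,v)$ in Lemma \ref{lem:res} and apply
$(2\pi i)^{-1}\oint_\Omega dz$. By Fubini's theorem and Markov's inequality, the
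error integrates to $O_p(\rho)$. The three resolvent terms are evaluated by the
spectral theorem, Lemma \ref{lem:pop}, and \eqref{eq:laurent}, respectively. This
gives
\begin{equation}\label{eq:proj}
u^T\hv\,\hv^Tv=\mu_u\mu_v+u^T\xi-(u^Tv)\eta+O_p(\rho),
\end{equation}
where $\xi=\Gamma(W+d^{-1}Z)v$ and $\eta=d^{-2}v^TZv$. Since $\Gamma v=0$ and
$\Gamma=O(|d|^{-1})$, \eqref{eq:basic} yields
\begin{equation}\label{eq:sizes}
v^T\xi=0,\qquad u^T\xi=O_p(|d|^{-1}),\qquad \eta=O_p(\alpha/d^2).
\end{equation}

\emph{Eigenvectors.} Note that $\eta$ is both $O_p(\theta)$ and $O_p(|d|^{-1})$,
that $\theta/|d|\le\rho$, and that $\mu_u=u^Tv+O(\theta)$. So \eqref{eq:proj} with
$u=v$ reads $(v^T\hv)^2=\mu_v^2\{1-\eta+O_p(\rho)\}$, whence
\begin{equation}\label{eq:overlap}
v^T\hv=\mu_v\{1-\eta/2+O_p(\rho)\}=1+O_p(\theta).
\end{equation}
Dividing \eqref{eq:proj} by \eqref{eq:overlap} gives
\[
u^T\hv=\mu_u(1+\eta/2)+u^T\xi-(u^Tv)\eta+O_p(\rho)
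=\mu_u+u^T\xi-(u^Tv)\eta/2+O_p(\rho),
\]
which is \eqref{eq:master}. The terms containing $Z$ are $O_p(\alpha/d^2)$, and
$c_u-t\Gamma u$ is a deterministic vector of norm $O(\theta)$. Thus multiplying by
$t$ gives \eqref{eq:part1}. Taking $u=v$, multiplying by $2t^2$, and using
$t^2/d^2=1+O(\theta)$ gives \eqref{eq:part2}.

\emph{Eigenvalues.} Take $x=y=v$ in Lemma \ref{lem:res}, and multiply by
$z-t=O(|d|)$ before integrating. This cancels the pole of $\oF$, so
\[
(\lambda-t)(v^T\hv)^2
=\operatorname*{Res}_{z=d}\frac{(z-t)\,v^T(W+z^{-1}Z)v}{(z-d)^2}+O_p(|d|\rho)
=v^TWv+t\eta+O_p(|d|\rho).
\]
The last two terms are $O_p(\alpha/|d|)$, and \eqref{eq:overlap} gives the
expansion in Theorem \ref{thm:val}. All three normality statements follow from
Slutsky's lemma. \qed

\subsection{Proof of Theorem \ref{thm:bil}}

By Lemma \ref{lem:pop}, $c_u=\tP^{1/2}(b_{u,k,t}+A_u\tP v)+O(\theta)$. Hence
\eqref{eq:part1} can be written as
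\[
u^T\hv=\tP^{1/2}\big[-A_u+t^{-1}(b_{u,k,t}+A_u\tP v)^TWv\big]+O_p(\alpha/d^2).
\]
Both the term linear in $W$ and the remainder are $O_p(|d|^{-1})$. Multiply the
cases $u=x$ and $u=y$. \qed

\subsection{Proof of Theorem \ref{thm:second}}

We use the notation of Section \ref{app:res} and evaluate the term
$B^T\Delta S\Delta B$ that is only bounded there. Let $S_0=H+HFH=z^2F-zI$. Then
$S-S_0=HFW\hF H$. On $\cE$, the matrices $HF=HFVV^T$ and $\hF H$ are $O(1)$, so
\[
\sup_{z\in\Omega}\|S-S_0\|=O(\|WV\|)=O_p(\alpha)
\]
by Lemma \ref{lem:mult}. Also $\Delta B=z^{-1}WF+O_*(\alpha/|d|^3)$. Replace first
$S$ by $S_0$, and then $\Delta B$ and its transpose by $z^{-1}WF$ and its
transpose. By the estimate in \eqref{eq:quad}, each replacement changes the
contour integral by $O_p(\alpha/|d|^3)$. The result is $FW(F-z^{-1}I)WF$. By
\eqref{eq:laurent}, its residue at $d$, tested against $u$ and $v$, is
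\[
u^T\Gamma W(\Gamma-d^{-1}I)Wv-(v^TWv)\,u^T\Gamma^2Wv
-(u^Tv)\,v^TW(\Gamma^2-d^{-2}I)Wv .
\]
Absorb the first two terms into $u^T\xi$ and the third into $-(u^Tv)\eta$. Then
\eqref{eq:proj} holds with $\theta/|d|$ in place of $\rho$. So does
\eqref{eq:sizes}, because the symmetric matrices $\Gamma-d^{-1}I$ and
$\Gamma^2-d^{-2}I$ have range in that of $V$. The same division as before gives
the first claim, with $h=\xi-\eta v/2$. The second follows by multiplication,
since $u^Th=O_p(|d|^{-1})$. \qed

\section{Proofs of technical lemmas}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:mult}}

Write $W=\sum_ew_eT_e$, where $e=(i,j)$ runs over $i\le j$ and $T_e$ has ones at
$(i,j)$ and $(j,i)$ and zeros elsewhere. Let $P_e$ denote integration over $w_e$
alone, and let $Q_e=1-P_e$. These are commuting orthogonal projections on $L^2$.
On each joint eigenspace, $\sum_eQ_e$ equals the number of $e$ with $Q_e=1$. This
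number is zero only on the constants. It is at most $m$ on every component of a
polynomial of degree at most $m$, because each monomial involves at most $m$
entries. For such a polynomial $p$ we thus have the Efron--Stein inequality and
its converse,
\begin{equation}\label{eq:ES}
\|p-\E p\|_2^2\le\sum_e\|Q_ep\|_2^2\le m\|p\|_2^2 .
\end{equation}
Put $\bar w_e=w_e-\E w_e$ and $\sigma_e^2=\var(w_e)$. Since
$\sum_e\sigma_e^2T_e^2=\E(W-\E W)^2$, we also have
\begin{equation}\label{eq:alpha}
\sum_e\sigma_e^2\|T_ep\|_2^2\le\alpha^2\|p\|_2^2 .
\end{equation}

Let $p$ and $q$ have degree at most $m$. In $\E(\bar w_eq^TT_ep)$, split each of
$p$ and $q$ by $1=P_e+Q_e$. The vectors $P_ep$ and $P_eq$ do not depend on $w_e$,
so the term containing both vanishes, and
$\|\bar w_eT_eP_ep\|_2\le\sigma_e\|T_ep\|_2$. As $|\bar w_e|\le2$,
\[
|\E(\bar w_eq^TT_ep)|\le\sigma_e\|T_ep\|_2\|Q_eq\|_2
+\sigma_e\|T_eq\|_2\|Q_ep\|_2+2\|Q_ep\|_2\|Q_eq\|_2 .
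\]
Sum over $e$, and use the Cauchy--Schwarz inequality, \eqref{eq:ES},
\eqref{eq:alpha}, and $\|\E W\|\le1$. This gives
\[
|\E q^TWp|\le(2\alpha\sqrt m+2m+1)\|p\|_2\|q\|_2 .
\]
The choice $q=Wp$ proves the first claim. Iterating it gives
$\|\E W^ly\|\le\|W^ly\|_2\le\beta_l^l$. Summing over a basis gives
$\E\|W\|^{2m}\le\E\,\tr W^{2m}\le n\beta_m^{2m}$. With $m=\lceil\log n\rceil$,
Markov's inequality yields $\mathbb P(\cE^c)\le n9^{-m}\le n^{-1}$. \qed

\subsection{Proof of Lemma \ref{lem:var}}

Let $Y=x^TW^ly$ and $p_b=W^by$. A superscript $e$ means that $w_e$ is replaced by
an independent copy $w_e'$. Thus $\|p-p^e\|_2^2=2\|Q_ep\|_2^2$ for any polynomial
$p$. Telescoping the difference of the two powers gives
\begin{equation}\label{eq:tele}
Y-Y^e=(w_e-w_e')\sum_{a+b=l-1}\big[x^TW^aT_ep_b+x^TW^aT_e(p_b^e-p_b)\big].
\end{equation}
For the first term, use $\sum_e(q^TT_ep)^2\le2\|q\|^2\|p\|^2$, and apply Lemma
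\ref{lem:mult} $a$ times to each $p_{b,j}x$, where $p_{b,j}$ is the $j$th
coordinate of $p_b$:
\[
\frac12\sum_e\|x^TW^aT_ep_b\|_2^2\le\E\big(\|W^ax\|^2\|p_b\|^2\big)
=\sum_j\|W^a(p_{b,j}x)\|_2^2\le\beta_l^{2a}\|p_b\|_2^2 .
\]
For the second term, $T_e(p_b^e-p_b)$ is a polynomial of degree at most $b$ once
$w_e'$ is fixed. So Lemma \ref{lem:mult} and \eqref{eq:ES} give
\[
\frac12\sum_e\|x^TW^aT_e(p_b^e-p_b)\|_2^2
\le\beta_l^{2a}\sum_e\|Q_ep_b\|_2^2\le b\,\beta_l^{2a}\|p_b\|_2^2 .
\]
Now $\|p_b\|_2\le\beta_l^b$ and $|w_e-w_e'|\le2$. By \eqref{eq:ES},
\eqref{eq:tele}, and Minkowski's inequality,
\[
[\var(Y)]^{1/2}\le\Big(\frac12\sum_e\|Y-Y^e\|_2^2\Big)^{1/2}
\le2\sum_{b=0}^{l-1}(1+\sqrt b)\beta_l^{l-1}\le2l^2\beta_l^{l-1}.
\]
This is the claim. \qed

\subsection{Proof of Lemma \ref{lem:pop}}

We first record three elementary bounds. Put $r_l=2\beta_l/|d|$. For $l\le L+1$ we
have $r_l\le10l\sqrt\theta$ and $r_l\le r_{L+1}=o(1)$. Hence
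$r_l^m\le(10l\sqrt\theta)^j2^{j-m}$ for $m\ge j$, which gives the first two of
\begin{equation}\label{eq:series}
\sum_{l=3}^Lr_l^l=O(\theta^{3/2}),\qquad
\sum_{l=3}^Ll^2r_l^{l-1}=O(\theta),\qquad
r_{L+1}^{L+1}=O(\theta/|d|).
\end{equation}
The third is immediate under Condition \ref{c3}i). Under Condition \ref{c3}ii), it
holds because $r_{L+1}^3=O(L^3n^{1/2}\theta/|d|)$, while $r_{L+1}^{L-2}$ decays
faster than any power of $n$.

Let $z\in\cD$, so that $|z|\ge|d|/2$. By Lemma \ref{lem:mult} and
\eqref{eq:series}, $zM=I+z^{-2}\E W^2+O(\theta^{3/2})$. Therefore
\begin{equation}\label{eq:Minv}
M^{-1}=zI-z^{-1}\E W^2+O(\theta^{3/2}|d|)=zI+O(\theta|d|).
\end{equation}
The spectrum of $H_-=H-dvv^T$ is at distance at least $\delta|d|$ from $\cD$. So
$R=(M^{-1}-H_-)^{-1}$ is holomorphic near $\cD$, and
$R=(zI-H_-)^{-1}+O(\theta/|d|)$. By the Woodbury formula, the inverse in the
definition of $b_{u,k,z}$ exists and $Mb_{u,k,z}=Ru$. Since $H_-v=0$,
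\begin{equation}\label{eq:Ab}
A_{u,k,z}=-z\,v^TRu=-u^Tv+O(\theta),\qquad
b_{u,k,z}=z(zI-H_-)^{-1}u+O(\theta).
\end{equation}

In particular, $zf_k(z)=z-d+O(\theta|d|)$. By Rouch\'e's theorem, $f_k$ has
exactly one zero $t$ in $\cD$. It is simple, it is real by conjugation symmetry,
and $t=d+O(\theta|d|)$. FFHL define $t_k$ as the zero between $d/(1+c_0/2)$ and
$(1+c_0/2)d$, where $c_0<1$. Under their gap condition, this interval also stays
at distance of order $|d|$ from the spectrum of $H_-$. The same estimate then
places any zero on it in $\cD$, so the two definitions agree.

By Cauchy's estimate and \eqref{eq:Ab}, $A_{v,k,t}'=O(\theta/|d|)$. Thus
$\tP^{-1}=tA_{v,k,t}'-A_{v,k,t}=1+O(\theta)$, and $\mu_u=u^Tv+O(\theta)$. Since
$(dI-H_-)^{-1}=\Gamma+vv^T/d$, \eqref{eq:Ab} also gives
$c_u=t\Gamma u+O(\theta)$.

Next, $f_k=1-d\,v^TRv$, so the Sherman--Morrison formula gives
\[
x^T\oF y=x^TRy+\frac{d\,A_{x,k,z}A_{y,k,z}}{z^2f_k(z)} .
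\]
As $f_k'(t)=d/(t^2\tP)$, the residue at $t$ is $A_xA_y\tP=\mu_x\mu_y$. Finally,
\eqref{eq:Minv} shows that on $\Omega$,
\begin{equation}\label{eq:Fbar}
\oF=F+z^{-1}F(\E W^2)F+O(\theta^{3/2}/|d|)=F+O(\theta/|d|).
\end{equation}
Integrating $v^T\oF v$ over $\Omega$ gives
$\mu_v^2=1-d^{-2}v^T\E W^2v+O(\theta^{3/2})$. The last claim follows on taking
square roots and using $t/d=1+O(\theta)$. \qed

\subsection{Proof of Lemma \ref{lem:res}}\label{app:res}

We work on $\cE$, where $\|W\|=o(|d|)$, and take $z\in\Omega$. The spectrum of $H$
is at distance at least $\delta|d|$ from $\Omega$. Weyl's inequality gives the
first claim, and shows that $F$, $\hF$, and $G=(zI-W)^{-1}$ are all $O(|d|^{-1})$.

For a random matrix $N$, write $N=O_*(\varepsilon)$ if
$\|\mathbf 1_{\cE}\,x^TNy\|_2=O(\varepsilon)$ uniformly in $x$, $y$, and $z$. Such
a bound extends to complex $x$ and $y$ by linearity. It is therefore preserved
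under multiplication by deterministic matrices of bounded norm. Put $\Delta=G-M$.
The finite geometric series for $G$ gives
\[
\Delta=z^{-2}W+z^{-3}Z+\sum_{l=3}^Lz^{-l-1}(W^l-\E W^l)+z^{-L-1}GW^{L+1}.
\]
By Lemma \ref{lem:var}, the sum is $O_*(d^{-2}\sum_{l=3}^Ll^2r_l^{l-1})$. By Lemma
\ref{lem:mult}, the last term is $O_*(r_{L+1}^{L+1}/|d|)$. So \eqref{eq:series}
and \eqref{eq:basic} yield
\begin{equation}\label{eq:Delta}
\Delta=z^{-2}(W+z^{-1}Z)+O_*(\theta/d^2)=O_*(d^{-2}).
\end{equation}

Since $\oF=(M^{-1}-H)^{-1}$ and $\hF=(G^{-1}-H)^{-1}$, we may define
\[
B=M^{-1}\oF=I+H\oF,\qquad \hB=G^{-1}\hF=I+H\hF,\qquad S=H\hB^T=H+H\hF H .
\]
The matrices $G,M,\hF,\oF$ equal their transposes, so the resolvent identity gives
\[
\hF-\oF=\oF(M^{-1}-G^{-1})\hF=B^T\Delta\hB=\hB^T\Delta B .
\]
The last form shows that $\hB-B=H(\hF-\oF)=S\Delta B$. Substituting this into
$B^T\Delta\hB$, we obtain the exact identity
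\begin{equation}\label{eq:identity}
\hF-\oF=B^T\Delta B+B^T\Delta S\Delta B .
\end{equation}

The matrix $B$ is deterministic, and $B=zF+O(\theta)=O(1)$ by \eqref{eq:Minv} and
\eqref{eq:Fbar}. Hence \eqref{eq:Delta} gives
\[
B^T\Delta B=F(W+z^{-1}Z)F+O_*(\theta/d^2).
\]
For the other term, $H\hF=G^{-1}\hF-I=O(1)$, so $S=H\hF G^{-1}=O(|d|)$. Moreover
$S=VV^TSVV^T$. Therefore
\begin{equation}\label{eq:quad}
|x^TB^T\Delta S\Delta By|\le\|S\|\,\|V^T\Delta Bx\|\,\|V^T\Delta By\| .
\end{equation}
By \eqref{eq:Delta}, each of the $K$ coordinates of $V^T\Delta Bx$ and of
$V^T\Delta By$ has second moment $O(d^{-4})$ on $\cE$. So \eqref{eq:quad} has
expectation $O(K/|d|^3)$ on $\cE$. Since $\theta/d^2+K/|d|^3=\rho/|d|$, the lemma
follows. \qed

\section{Further technical details on the hypotheses}\label{app:ex}

These examples account for our departures from the printed statements of FFHL.
They are not used in the proofs above. Each satisfies Conditions 1 and 2i) of
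FFHL, with $\alpha^2\in\{n-1,n\}$. Unless stated otherwise, $K=1$, $v$ is the first
coordinate vector $e_1$, and the entries of $W$ are uniform random signs.

\begin{exa}[$\alpha^{-4}d^2s_2^2\to\infty$ does not suffice]\label{ex:one}
Let $d=n^2$, let $w_{11}$ be uniform on $[-1,1]$, and let $w_{1j}=0$ for $j>1$.
Then $s_2^2=4/45$, so $\alpha^{-4}d^2s_2^2\to\infty$. But $\hv=v$, so the left side
of \eqref{eq:part2} is deterministic. It cannot equal
$-(w_{11}^2-1/3)+o_p(1)$.
\end{exa}

\begin{exa}[$s_2\to\infty$ does not suffice]\label{ex:two}
Let $d=n^{3/4}$, for which FFHL take $L=9$. Let $W$ have zero diagonal, and let
$\lceil\log n\rceil$ of the entries $w_{1j}$, $j>1$, be uniform on $[-1,1]$. Then
$v^TW^2v=\sum_jw_{1j}^2$, so $s_2^2\asymp\log n$ and the $W^2$-CLT condition holds.
The law of $W$ is invariant under $W\mapsto-W$ and under conjugation by diagonal
sign matrices. Thus $\E W^3=0$, and $M$ and $B$ are diagonal. The series for
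$\Delta$ and Lemmas \ref{lem:mult} and \ref{lem:var} give
$\Delta_{11}=z^{-4}(W^3)_{11}+o(n/d^4)$ in $L^2(\cE)$. By \eqref{eq:identity} and
\eqref{eq:quad},
\[
v^T(\hF-\oF)v=\frac{(W^3)_{11}}{z^2(z-d)^2}+o(n/d^4)\quad\text{in }L^1(\cE),
\]
uniformly on $\Omega$. Integration gives
$2t^2(v^T\hv-\mu_v)=-2(W^3)_{11}/d+o_p(n^{1/4})$. Conditioning on the first row
shows that $(W^3)_{11}/n\toD N(0,2)$. So the left side has order $n^{1/4}\gg s_2$,
and both the printed expansion and the printed limit law fail.
\end{exa}

\begin{exa}[The rank must be restricted]\label{ex:rank}
Let $n^{1/2}\ll K\ll n$ and $k=K$. For $j<K$ take $v_j=e_j$ and $d_j=2^{n+K-j}$.
Let $d=n$, and let $v$ be constant on the other $n'=n-K+1$ coordinates. Then
$s_2^2\asymp n\gg1+\alpha^4/d^2$. The first $K-1$ rows of $X\hv=\lambda\hv$ show
that the first $K-1$ coordinates of $\hv$ are exponentially small. Up to an
exponentially small error, $\hv$ is therefore the leading eigenvector of the
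remaining $n'\times n'$ block, which is a rank one model. Lemma \ref{lem:pop} and
\eqref{eq:part2} for that block give $2d^2(1-v^T\hv)=n'+O_p(n^{1/2})$. The proof of
Lemma \ref{lem:pop} uses no bound on $K$, so for the full model
$2d^2(1-\mu_v)=n+O(n^{1/2})$. The left side of \eqref{eq:part2} is thus
$K+O_p(n^{1/2})$, which is of larger order than $s_2$.
\end{exa}

\begin{exa}[The omitted product]\label{ex:five}
Let $d=n$, $y=e_2$, and $x=d^{-3/2}e_1+(1-d^{-3})^{1/2}e_2$. As $M$ is diagonal,
$A_y=0$ and $|A_x|\asymp d^{-3/2}$. In the notation of Theorem 5 of FFHL,
$\sigma_k\asymp\widetilde\sigma_k\asymp d^{-5/2}$. Its hypotheses hold, and it
asserts that $x^T\hv\hv^Ty=O_p(d^{-5/2})$. However, \eqref{eq:part1} shows that
$x^T\hv$ and $y^T\hv$ both equal $w_{12}/t+O_p(d^{-3/2})$. Their product is
$d^{-2}\{1+o_p(1)\}$.
\end{exa}

\end{document}
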